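\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\let\epsilon=\varepsilon
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}
\newcommand{\reach}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Directed Steiner Forest in Planar Graphs:\\ Factor-2 Hardness and a Tight Algorithm for One Face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that \textsc{Directed Steiner Forest} in planar graphs is NP-hard to approximate within $2-\epsilon$ for every $\epsilon>0$. So, unlike its undirected counterpart, it has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The hardness holds even if all terminals lie on one face. For such instances we give a polynomial-time $2$-approximation, so their approximation threshold is exactly $2$. We also show that in planar graphs the cut relaxation has integrality gap $\Omega(\log k/\log\log k)$, where $k$ is the number of terminal pairs.
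\end{abstract}

\section{Introduction}

An instance of \textsc{Directed Steiner Forest} (DSF) consists of a digraph $G=(V,E)$, arc costs $c_e\geq 0$, and ordered pairs of vertices $(s_1,t_1),\ldots,(s_k,t_k)$. These vertices are the \emph{terminals}. We want a cheapest $F\subseteq E$ that contains a directed path (dipath) from $s_i$ to $t_i$ for every $i$. When all the $s_i$ coincide, this is \textsc{Directed Steiner Tree} (DST).

In general digraphs, Dodis and Khanna \cite{DK} showed that DSF is as hard to approximate as \textsc{Label Cover}. Planarity helps a great deal. Friggstad and Mousavi \cite{FM} used Thorup's separators \cite{Thorup} to obtain an $O(\log k)$-approximation for planar DST. Chekuri, Jain, Kulkarni, Zheng, and Zhu \cite{CJKZZ} bounded the integrality gap of its cut relaxation by $O(\log^2k)$. Building on both, Chekuri and Jain \cite{CJ} gave an $O(\log^6k)$-approximation for planar DSF. Recent work extends these algorithms to length constraints \cite{HHJK}.

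Much less is known from below. Undirected \textsc{Steiner Forest} has a polynomial-time approximation scheme (PTAS) in planar graphs \cite{BHM}, and to our knowledge a PTAS for planar DSF had not been ruled out. Chekuri and Jain \cite{CJ} raise the distance between the upper and lower bounds as an open problem, and also ask about the integrality gap. The closest lower bounds are parameterized. Chitnis, Feldmann, Hajiaghayi, and Marx \cite{CFHM} proved that solving DSF exactly in planar acyclic graphs is W[1]-hard with parameter $k$. Chitnis and Feldmann \cite{CF} ruled out, under Gap-ETH, a fixed-parameter $(2-\epsilon)$-approximation for a variant in which the input graph is arbitrary and the benchmark is the best planar solution.

Our first result separates directed from undirected \textsc{Steiner Forest} in planar graphs.

\begin{theorem}\label{thm:hard}
For every constant $\epsilon>0$, it is NP-hard to approximate planar DSF within $2-\epsilon$. This holds even if the graph is acyclic, all costs are $0$ or $1$, and all terminals lie on one face.
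\end{theorem}

Having all terminals on one face is a classical special case. Erickson, Monma, and Veinott \cite{EMV} showed that it makes DST solvable in polynomial time. For DSF we know of no earlier sublogarithmic guarantee in this case. Our second result matches Theorem~\ref{thm:hard}, and it allows directed cycles and arbitrary nonnegative costs.

\begin{theorem}\label{thm:alg}
There is a polynomial-time $2$-approximation for planar DSF when all terminals lie on one face.
\end{theorem}

Finally, consider the cut relaxation
\begin{equation}\label{eq:lp}
\min\Big\{\sum_{e\in E}c_ex_e \;:\; x\geq 0,\ \ x(\delta^{\rm out}(S))\geq 1\text{ whenever } s_i\in S,\ t_i\notin S \text{ for some } i\Big\}.
\end{equation}

\begin{theorem}\label{thm:gap}
The integrality gap of \eqref{eq:lp} in planar acyclic graphs is $\Omega(\log k/\log\log k)$.
\end{theorem}

These results do not decide whether planar DSF, or planar DST, has a constant-factor approximation when the terminals are placed arbitrarily.

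Our reduction uses the layout of \cite{CFHM}: horizontal and vertical pairs cross a grid of gadgets and save cost by sharing arcs. Sharing is also the source of the factor $2$ in \cite{CF}. The obstacle in a planar input is that a path can switch to any path it crosses. We allow switching, but only towards larger labels, as in the grid tiling problem with inequalities \cite{MS}. We then repeat the whole \textsc{Label Cover} instance so many times that almost all switches are ruled out by counting. We also design a gadget in which sharing saves a full half of the cost.

Optimal one-face solutions can contain large grids. Our algorithm avoids them by solving two relaxations exactly, much as an in-arborescence and an out-arborescence give a $2$-approximation for strong connectivity \cite{FJ}. Each relaxation lets one endpoint of every pair slide along the face. The main step is to show that minimal solutions of these relaxations have bounded treewidth. Searching over solutions of bounded treewidth is an idea of Feldmann and Marx \cite{FMarx}. As in \cite{EMV}, the order of the terminals on the face keeps the number of subproblems polynomial.

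\section{Preliminaries}

We write $[m]=\{1,\ldots,m\}$ and $\cost(F)=\sum_{e\in F}c_e$, and $\opt$ denotes the optimal cost of the instance at hand. The degree of a vertex counts both entering and leaving arcs. We identify a set of arcs with the subgraph it forms.

We use the following consequence of the Jordan curve theorem, and refer to it as the \emph{crossing property}. If $p_1,p_2,p_3,p_4$ appear in this order on the boundary of a disk, possibly with consecutive ones equal, then any $p_1$--$p_3$ curve in the disk meets any $p_2$--$p_4$ curve in the disk.

A \textsc{Label Cover} instance consists of a simple bipartite graph with sides $U,W$ and edge set $\Gamma\neq\emptyset$, and a map $\pi_{uw}:[p]\to[q]$ for each $uw\in\Gamma$. A labeling $\sigma$ gives each $u\in U$ a label in $[p]$ and each $w\in W$ a label in $[q]$. It \emph{satisfies} $uw$ if $\pi_{uw}(\sigma(u))=\sigma(w)$.

\begin{theorem}[\cite{ALMSS,Raz}]\label{thm:lc}
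For every $\delta>0$ there are constants $p,q$ for which it is NP-hard to distinguish \textsc{Label Cover} instances where some labeling satisfies all edges from those where every labeling satisfies at most $\delta|\Gamma|$ edges.
\end{theorem}

A plane multigraph is \emph{2-outerplanar} if, after deleting the vertices on its outer face, all remaining vertices lie on the outer face. The \emph{boundary} of an edge set $E'$ is the set of vertices incident both to an edge in $E'$ and to an edge outside $E'$. A 2-outerplanar graph has treewidth at most $5$ \cite{Bod}, and so do its subdivisions. Branchwidth exceeds treewidth by at most one \cite{RS}. We use these facts in the following form.

\begin{theorem}[\cite{Bod,RS}]\label{thm:bw}
The edge set of a subdivision of a 2-outerplanar multigraph can be split recursively into two parts, down to single edges, so that every part that arises has at most $6$ boundary vertices.
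\end{theorem}

It is convenient to put one-face instances in a normal form. The routine proof is in Appendix~\ref{app:normal}.

\begin{lemma}[Normal form]\label{lem:normal}
For Theorem~\ref{thm:alg} we may assume that $G$ is drawn in a closed disk with the following properties.
\begin{itemize}
\item[(a)] There are $K=2k$ distinct terminals, named $1,\ldots,K$ in counterclockwise order. They are the only points of the drawing on the boundary circle.
\item[(b)] Each $s_i$ (a \emph{source}) is incident to a single arc, which leaves it. Each $t_i$ (a \emph{sink}) is incident to a single arc, which enters it.
\item[(c)] Every vertex has degree at most $3$.
\end{itemize}
\end{lemma}

\section{Hardness of planar DSF}

This section proves Theorem~\ref{thm:hard}. Fix a \textsc{Label Cover} instance with label sets $[p]$ and $[q]$.

\subsection{Warm-up: a single constraint}

\begin{definition}[Cells]\label{def:cell}
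Let $\chi:[m]\to[q]$ be nondecreasing. We call $\chi(j)$ the \emph{color} of column $j$. Take vertices $g(a,j)$ for $a\in[p]$ and $j\in[m]$, with all eastward arcs $g(a,j)\to g(a,j+1)$ and all southward arcs $g(a,j)\to g(a+1,j)$. Add west and east \emph{ports} indexed by $[p]$, and north and south ports indexed by $[q]$. Connect them as follows.
\begin{itemize}
\item West port $a$ has an arc to $g(a,1)$, and $g(a,m)$ has an arc to east port $a$.
\item North port $\chi(j)$ has an arc to $g(1,j)$, and $g(p,j)$ has an arc to south port $\chi(j)$.
\end{itemize}
All these arcs cost $0$. The \emph{blank cell} has $m=q$ and $\chi(j)=j$.

The \emph{cell of} a map $\pi:[p]\to[q]$ has $m=p$. Sort the labels $a\in[p]$ lexicographically by $(\pi(a),a)$, let $\kappa(a)$ be the rank of $a$, and set $\chi(\kappa(a))=\pi(a)$. For each $a$, replace $g(a,\kappa(a))$ by an arc of cost $1$, the \emph{toll of $a$}. Its tail takes over the entering arcs and its head takes over the leaving arcs.
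\end{definition}

Since $\chi$ is nondecreasing, a cell can be drawn in a square with the ports in order on the four sides. Inserting the tolls preserves planarity, because the two arcs entering a grid vertex are consecutive around it. Each row and each column of the cell of $\pi$ contains exactly one toll.

\begin{lemma}[Crossing a cell]\label{lem:cell}
In every cell, a dipath from west port $a$ to east port $a'$ has $a'\geq a$, and a dipath from north port $b$ to south port $b'$ has $b'\geq b$. In the cell of $\pi$, the following also hold.
\begin{itemize}
\item[(a)] A dipath from west port $a$ to east port $a$ uses the toll of $a$.
\item[(b)] A dipath from north port $b$ to south port $b$ uses the toll of some $a$ with $\pi(a)=b$.
\item[(c)] For every $a$ there are dipaths from west port $a$ to east port $a$, and from north port $\pi(a)$ to south port $\pi(a)$, that use no toll other than that of $a$.
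\end{itemize}
\end{lemma}

\begin{proof}
Row and column indices never decrease along a dipath. This gives the first statement. It also gives (a), since such a dipath is all of row $a$. For (c), use row $a$ and column $\kappa(a)$.

For (b), let $a_1<\cdots<a_d$ be the labels that $\pi$ maps to $b$. The columns of color $b$ are the consecutive columns $\kappa(a_1)<\cdots<\kappa(a_d)$. The dipath stays in these columns and visits every row. Let $i$ be the least index such that the dipath leaves row $a_i$ in a column at most $\kappa(a_i)$. Such an index exists because $i=d$ qualifies.

The dipath enters row $a_i$ in a column at least $\kappa(a_i)$. This is clear if $i=1$. If $i>1$, it holds because the dipath left row $a_{i-1}$ in a column at least $\kappa(a_{i-1})+1=\kappa(a_i)$. So the dipath passes through position $(a_i,\kappa(a_i))$, which is the toll of $a_i$.
\end{proof}

Thus a horizontal and a vertical dipath that keep their labels pay one toll together if the labels satisfy $\pi$, and at least two otherwise. A dipath may cheat by increasing its label, but it can do so only a constant number of times over its whole length.

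\subsection{The reduction}

Let $T$ be a positive integer. We build a rectangular array of cells. It has a \emph{horizontal band} for each $(i,u)\in[T]\times U$, ordered lexicographically from north to south. It has a \emph{vertical band} for each $(j,w)\in[T]\times W$, ordered lexicographically from west to east. Where bands $(i,u)$ and $(j,w)$ meet, place the cell of $\pi_{uw}$ if $uw\in\Gamma$, and a blank cell otherwise. Identify the east ports of each cell with the west ports of the next cell in its horizontal band, index by index. Do the same for south and north ports in each vertical band. For fixed $(i,j)$, the $|U|\cdot|W|$ cells with these two indices form a contiguous subarray, which we call \emph{block $(i,j)$}.

Every band gets one terminal pair. For a horizontal band, the source has arcs to all west ports of the first cell, and the sink has arcs from all east ports of the last cell. For a vertical band, use the north ports of the first cell and the south ports of the last cell. These arcs cost $0$.

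The resulting graph is planar and has all terminals on its outer face. It is acyclic, because cells are acyclic and a dipath can only move on to the cell to the east or to the south. For constant $T$, $p$, and $q$, it has polynomial size.

\subsection{Analysis}

\begin{lemma}[Completeness]\label{lem:yes}
If some labeling satisfies all edges, then $\opt\leq T^2|\Gamma|$.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a labeling. Buy all arcs of cost $0$, and in every copy of the cell of $\pi_{uw}$ buy the toll of $\sigma(u)$. By Lemma~\ref{lem:cell}(c), the pair of band $(i,u)$ is connected through the ports of index $\sigma(u)$. The pair of band $(j,w)$ is connected through the ports of index $\sigma(w)$. There are $T^2|\Gamma|$ cells that are not blank.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
If every labeling satisfies at most $\delta|\Gamma|$ edges, then every feasible solution costs more than $\big(2-\delta-2(p+q)/T\big)\cdot T^2|\Gamma|$.
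\end{lemma}

\begin{proof}
Let $F$ be feasible, and fix a dipath in $F$ for each pair. A dipath that leaves a horizontal band southwards cannot return to it. So the dipath of a horizontal band crosses the cells of that band in order, each from a west port to an east port. Likewise, the dipath of a vertical band crosses its cells from north to south. By Lemma~\ref{lem:cell}, the index of the port never decreases along either kind of dipath.

Call band $(i,u)$ \emph{steady} in block $(i,j)$ if its dipath enters and leaves the block at ports of the same index. It then uses this index at every port in between. The index increases at most $p-1$ times in total, so the band is steady in all but at most $p-1$ of its $T$ blocks. Similarly, each vertical band is steady in all but at most $q-1$ of its blocks.

Call a triple $(i,j,uw)$ with $uw\in\Gamma$ \emph{good} if both $(i,u)$ and $(j,w)$ are steady in block $(i,j)$. For each $uw$, at most $T(p-1)+T(q-1)$ choices of $(i,j)$ are not good. So more than $\big(T^2-T(p+q)\big)|\Gamma|$ triples are good.

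For each block $(i,j)$ define a labeling $\sigma_{ij}$. If the band of a vertex is steady in this block, the vertex gets the index that the band uses there. All other vertices get arbitrary labels. Consider the cell of a good triple $(i,j,uw)$. By Lemma~\ref{lem:cell}(a) and (b), $F$ contains the toll of $\sigma_{ij}(u)$ and the toll of some $a$ with $\pi_{uw}(a)=\sigma_{ij}(w)$. These two tolls are different unless $\sigma_{ij}$ satisfies $uw$. Each of the $T^2$ labelings satisfies at most $\delta|\Gamma|$ edges, so
\[
\cost(F)>2\big(T^2-T(p+q)\big)|\Gamma|-\delta T^2|\Gamma|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Theorem~\ref{thm:lc} with $\delta=\epsilon/2$, and take $T=\lceil 4(p+q)/\epsilon\rceil$. In the first case of that theorem, $\opt\leq T^2|\Gamma|$ by Lemma~\ref{lem:yes}. In the second case, every feasible solution costs more than $(2-\epsilon)T^2|\Gamma|$ by Lemma~\ref{lem:no}. The instance can be infeasible only in the second case, and feasibility is easy to test. Hence a $(2-\epsilon)$-approximation distinguishes the two cases.
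\end{proof}

The theorem also holds for unit costs. Replace each toll by a dipath of $\lceil|E|/\epsilon\rceil$ arcs and give every arc cost $1$. This changes the gap by a factor of at most $1+\epsilon$.

\section{Planar DSF with terminals on one face}

This section proves Theorem~\ref{thm:alg}. Fix a feasible instance in the form of Lemma~\ref{lem:normal}. Terminals are compared as integers. A pair $(s,t)$ is \emph{forward} if $s<t$ and \emph{backward} if $t<s$.

\subsection{Two relaxations}

\begin{definition}[Upper and lower solutions]\label{def:upper}
A set $F\subseteq E$ is an \emph{upper solution} if it contains
\begin{itemize}
\item for each forward pair $(s,t)$, a dipath from $s$ to some sink $t'\geq t$, and
\item for each backward pair $(s,t)$, a dipath to $t$ from some source $s'\geq s$.
\end{itemize}
A \emph{lower solution} is defined in the same way with the order of the terminals reversed. That is, it contains a dipath to $t$ from some source $s'\leq s$ for each forward pair, and a dipath from $s$ to some sink $t'\leq t$ for each backward pair.
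\end{definition}

\begin{lemma}[Merged solution]\label{lem:merge}
Every feasible solution is both an upper and a lower solution. The union of an upper solution and a lower solution is feasible.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, consider a forward pair $(s,t)$. The union contains an $s$--$t'$ dipath and an $s'$--$t$ dipath with $s'\leq s<t\leq t'$. By the crossing property they share a vertex. Follow the first up to this vertex and then the second to get from $s$ to $t$. For a backward pair, the union contains an $s$--$t'$ dipath and an $s'$--$t$ dipath with $t'\leq t<s\leq s'$, and the same argument applies.
\end{proof}

Reflecting the drawing exchanges the two notions. So it remains to compute a cheapest upper solution.

\subsection{The structure of minimal upper solutions}

The terminals cut the boundary circle into $K$ open segments, which we call \emph{gaps}. For $1\leq x<K$, gap $x$ lies between terminals $x$ and $x+1$. Gap $0$ lies between terminals $K$ and $1$.

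Let $H\subseteq E$. The \emph{faces} of $H$ are the connected components of the disk after removing the drawing of $H$. A face is \emph{inner} if it contains no gap. Each arc $e\in H$ has a face $\lft(e)$ on its left and a face $\rgt(e)$ on its right. A \emph{dual walk} is a sequence of faces in which each step goes from $\lft(e)$ to $\rgt(e)$ for some $e\in H$. We write $f\reach g$ if there is a dual walk, possibly of length zero, from $f$ to $g$. In this notation a gap stands for the face containing it.

A dual walk between two gaps can be traced by a curve in the disk. So the crossing property applies: if $x_1\leq x_2\leq x_3\leq x_4$ are gaps, then a dual walk with ends $x_1,x_3$ shares a face with any dual walk with ends $x_2,x_4$.

\begin{definition}[Forbidden pairs]\label{def:forb}
An ordered pair of gaps $(x,y)$ is \emph{forbidden}
\begin{itemize}
\item \emph{of type I} if $y<s\leq x<t$ for some forward pair $(s,t)$;
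\item \emph{of type II} if $x<t\leq y<s$ for some backward pair $(s,t)$.
\end{itemize}
\end{definition}

We will use the following monotonicity repeatedly.
\begin{equation}\label{eq:mono}
\text{Type I is preserved when $y$ decreases, and type II is preserved when $x$ decreases.}
\end{equation}

\begin{lemma}[Duality]\label{lem:dual}
$H$ is an upper solution if and only if there is no forbidden pair $(x,y)$ with $x\reach y$.
\end{lemma}

\begin{proof}
A simple dipath between two terminals splits the disk in two, and no dual walk passes from its right side to its left side. For a forward pair, an $s$--$t'$ dipath with $t'\geq t$ has gaps $s,\ldots,t-1$ on its right and gaps $0,\ldots,s-1$ on its left. For a backward pair, an $s'$--$t$ dipath with $s'\geq s$ has gaps $0,\ldots,t-1$ on its right and gaps $t,\ldots,s-1$ on its left. This proves the ``only if'' direction.

For the converse, let $\mathcal U$ be a set of faces that no dual walk leaves, and let $\mathbf 1_{\mathcal U}$ be its indicator. Then
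\[
\phi(e):=\mathbf 1_{\mathcal U}(\rgt(e))-\mathbf 1_{\mathcal U}(\lft(e))
\]
is a nonnegative flow on $H$. Summing around a vertex shows that the net outflow of $\phi$ is $0$ at every nonterminal. At terminal $v$ it is $\mathbf 1_{\mathcal U}(\text{gap }v)-\mathbf 1_{\mathcal U}(\text{gap }v-1)$, where gap $K$ means gap $0$.

For a forward pair $(s,t)$, let $\mathcal U$ consist of the faces reachable from gaps $s,\ldots,t-1$. By assumption it contains none of the gaps $0,\ldots,s-1$. So the net outflow is $1$ at $s$ and $0$ at every other terminal smaller than $t$. Flow decomposition gives a dipath from $s$ to a sink $t'\geq t$.

For a backward pair $(s,t)$, let $\mathcal U$ consist of the faces reachable from gaps $0,\ldots,t-1$. It contains none of the gaps $t,\ldots,s-1$. So the net outflow is $-1$ at $t$ and $0$ at every other terminal smaller than $s$. This gives a dipath to $t$ from a source $s'\geq s$.
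\end{proof}

For the rest of this subsection, $H$ is an inclusion-wise minimal upper solution.

\begin{lemma}[Witnesses]\label{lem:witness}
For every $e\in H$ there is a forbidden pair $(x,y)$ with $x\reach\rgt(e)$ and $\lft(e)\reach y$. In particular, $\lft(e)\neq\rgt(e)$.
\end{lemma}

\begin{proof}
By minimality and Lemma~\ref{lem:dual}, $H-e$ has a dual walk from $x$ to $y$ for some forbidden pair $(x,y)$. Viewed in $H$, this is a dual walk that may also cross $e$ from right to left. It must do so at least once, since $H$ is an upper solution. Take the part before the first such crossing and the part after the last one. If $\lft(e)=\rgt(e)$, these two parts would give $x\reach y$ in $H$.
\end{proof}

We call such a pair a \emph{witness} for $e$. The next lemma is the heart of the algorithm.

\begin{lemma}[Inner faces are one-sided]\label{lem:onesided}
No inner face of $H$ is on the right of one arc and on the left of another.
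\end{lemma}

\begin{proof}
Suppose an inner face $f$ is on the right of some arc and on the left of some arc. By Lemma~\ref{lem:witness}, some gap reaches $f$, and $f$ reaches some gap. Let $x$ be the smallest gap with $x\reach f$, and let $y$ be the smallest gap with $f\reach y$.

Since $f$ contains no gap, a dual walk from $x$ to $f$ has a last step. So there is an arc $e$ with $\rgt(e)=f$ and $x\reach\lft(e)$. Let $(x',y')$ be a witness for $e$. Then $x'\reach f$, so $x\leq x'$. Also $x\reach\lft(e)\reach y'$. If the witness had type II, then $(x,y')$ would be forbidden by \eqref{eq:mono}, contradicting Lemma~\ref{lem:dual}. So it has type I. Now $x'\reach f\reach y$ shows that $(x',y)$ is not forbidden, and \eqref{eq:mono} gives $y'<y$. To summarize,
\begin{equation}\label{eq:first}
x\leq x',\qquad y'<y,\qquad x\reach y',\qquad x'\reach y,\qquad (x',y')\text{ is forbidden.}
\end{equation}

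Similarly, a dual walk from $f$ to $y$ has a first step. So there is an arc $e'$ with $\lft(e')=f$ and $\rgt(e')\reach y$. Let $(x'',y'')$ be a witness for $e'$. Then $f\reach y''$, so $y\leq y''$. Also $x''\reach\rgt(e')\reach y$. If the witness had type I, then $(x'',y)$ would be forbidden by \eqref{eq:mono}. So it has type II. Now $x\reach f\reach y''$ shows that $(x,y'')$ is not forbidden, and \eqref{eq:mono} gives $x''<x$. Thus
\begin{equation}\label{eq:second}
x''<x,\qquad y\leq y'',\qquad x''\reach y,\qquad x\reach y'',\qquad (x'',y'')\text{ is forbidden.}
\end{equation}

If $y\leq x$, then $y'<y\leq x\leq x'$. The two dual walks in \eqref{eq:first} therefore share a face, and so $x'\reach y'$. If $x\leq y$, then $x''<x\leq y\leq y''$. The two dual walks in \eqref{eq:second} therefore share a face, and so $x''\reach y''$. Both cases contradict Lemma~\ref{lem:dual}.
\end{proof}

Let $C$ be the cycle on the terminals $1,\ldots,K$ drawn along the boundary circle. Let $H^+$ be the undirected multigraph formed by $H$ and $C$.

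\begin{corollary}[Bounded width]\label{cor:width}
$H^+$ is a subdivision of a 2-outerplanar multigraph.
\end{corollary}

\begin{proof}
By minimality, every arc of $H$ lies on a dipath between two terminals. So every nonterminal of $H$ has degree $2$ or $3$, and every component of $H$ contains a terminal.

Consider a vertex of degree $3$, and suppose the faces at its three corners are all inner. By Lemma~\ref{lem:onesided}, each of them is either on the left of all its arcs or on the right of all its arcs. Any two of the three corners are the two sides of an arc, so they are of opposite kinds. This is impossible for three corners. Hence every vertex of degree $3$ lies on a face that contains a gap.

Now suppress the nonterminals of degree $2$ in $H^+$. The terminals lie on the outer face. Deleting them merges every face that contains a gap into the outer face, and all remaining vertices lie on such faces.
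\end{proof}

\subsection{The polynomial-time algorithm}

We now search over all solutions of bounded width without knowing their shape. Let $Z$ contain the smaller terminal of each pair. For $\ell\in Z$, let $r(\ell)$ be the other terminal of its pair.

We certify an upper solution by flows, with one commodity for each terminal $z$. Commodity $z$ flows into $z$ if $z$ is a sink, and out of $z$ if $z$ is a source. A \emph{balance} is an integer function $b(z,v)$, defined for all terminals $z$ and all vertices $v\neq z$. A \emph{signature} is a pair $(Y,b)$, where $Y\subseteq Z$ and $b$ is a balance. If $Y\cap Y'=\emptyset$, we define $(Y,b)+(Y',b'):=(Y\cup Y',b+b')$.

\begin{definition}[Items]\label{def:items}
There are two kinds of items.
\begin{itemize}
\item An \emph{arc item} consists of an arc $e$, a sink $z$, a source $z'$, and integers $0\leq m,m'\leq k$. It costs $c_e$. Its signature is $(\emptyset,b)$, where $b$ records the net outflows caused by sending $m$ units of commodity $z$ and $m'$ units of commodity $z'$ along $e$.
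\item A \emph{terminal item} consists of $\ell\in Z$ and a terminal $z\geq r(\ell)$, where $z$ and $r(\ell)$ are both sinks or both sources. It costs $0$. Its signature is $(\{\ell\},b)$, where the only nonzero entry of $b$ is $b(z,\ell)$. This entry is $-1$ if $\ell$ is a source and $+1$ if $\ell$ is a sink.
\end{itemize}
\end{definition}

Call $(Y,b)$ \emph{small} if $Y$ is the intersection of $Z$ with a union of at most $6$ intervals of $[K]$, and $b$ has at most $42$ nonzero entries, each of absolute value at most $3k+1$. There are polynomially many small signatures. They include $(\emptyset,0)$, $(Z,0)$, and the signatures of all items. Algorithm~\ref{alg:upper} keeps a value $D(\xi)$ and an arc set $F(\xi)$ for every small signature $\xi$.

\begin{algorithm}[ht]
\caption{A cheapest upper solution}\label{alg:upper}
\begin{algorithmic}
\STATE Set $D(\xi)\gets\infty$ for all small $\xi$. Set $D(\emptyset,0)\gets0$ and $F(\emptyset,0)\gets\emptyset$.
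\FOR{each item whose cost is less than $D(\xi)$, where $\xi$ is its signature}
\STATE Set $D(\xi)$ to its cost. Let $F(\xi)$ consist of its arc, or be empty for a terminal item.
\ENDFOR
\FOR{$|E|+K$ rounds}
\FOR{all small $\xi,\xi',\xi''$ with $\xi=\xi'+\xi''$}
\IF{$D(\xi')+D(\xi'')<D(\xi)$}
\STATE $D(\xi)\gets D(\xi')+D(\xi'')$ and $F(\xi)\gets F(\xi')\cup F(\xi'')$.
\ENDIF
\ENDFOR
\ENDFOR
\RETURN $F(Z,0)$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}[Correctness and running time]\label{lem:dp}
Algorithm~\ref{alg:upper} returns a minimum-cost upper solution in polynomial time.
\end{lemma}

\begin{proof}
The algorithm performs polynomially many additions, comparisons, and unions, so it runs in polynomial time.

We first show that its output is an upper solution. Whenever $D(\xi)$ is finite, there is a multiset of items whose signatures sum to $\xi$, whose costs sum to $D(\xi)$, and whose arcs form $F(\xi)$. This follows by induction over the updates. In particular, $\cost(F(\xi))\leq D(\xi)$.

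Take such a multiset for $\xi=(Z,0)$. It contains exactly one terminal item for each $\ell\in Z$. For a sink $z$, the arc items define a nonnegative flow of commodity $z$ on $F(Z,0)$. Since the total balance is $0$, this flow has net outflow $1$ at each source $\ell$ whose terminal item chose $z$, and net outflow $0$ at every other vertex except $z$. So each such $\ell$ has a dipath to $z$, and $z\geq r(\ell)$. The argument for a source $z$ is symmetric. Hence $F(Z,0)$ is an upper solution whenever $D(Z,0)$ is finite.

Now let $H$ be a minimum-cost upper solution that is also inclusion-wise minimal. We show that $D(Z,0)\leq\cost(H)$ at the end.

For each vertex $v$ that can reach a sink in $H$, let $\alpha(v)$ be the largest sink it can reach. If $v$ is not a sink, select the first arc $(v,v')$ of a $v$--$\alpha(v)$ dipath with the fewest arcs. Then $\alpha(v')=\alpha(v)$, and $v'$ is closer to this sink. For each forward pair $(s,t)$, send one unit of commodity $\alpha(s)$ from $s$ to $\alpha(s)$ along the selected arcs. We have $\alpha(s)\geq t$ because $H$ is an upper solution. All flow sent on an arc $(v,v')$ in this way has the same commodity $\alpha(v)$.

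Treat the backward pairs symmetrically, using for each vertex the largest source that reaches it. We obtain one arc item for each arc of $H$ and one terminal item for each $\ell\in Z$. Their signatures sum to $(Z,0)$ and their costs sum to $\cost(H)$. Attach each arc item to its edge in $H^+$. Attach the terminal item of $\ell$ to the edge of $C$ that joins $\ell$ to the next terminal.

By Corollary~\ref{cor:width} and Theorem~\ref{thm:bw}, we can split the edges of $H^+$ recursively so that every part has at most $6$ boundary vertices. For a part $E'$, let $\xi(E')=(Y,b)$ be the sum of the signatures of the items attached to its edges. We claim that $\xi(E')$ is small.
\begin{itemize}
\item Along $C$, membership in $E'$ changes only at boundary vertices. So $Y$ is the intersection of $Z$ with at most $6$ intervals.
\item If $v$ is not a boundary vertex, then either all or none of the items that affect $v$ are attached to $E'$. In both cases $b(\cdot,v)=0$.
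\item A boundary vertex is affected by at most three arc items and one terminal item. So it accounts for at most $7$ nonzero entries, each of absolute value at most $3k+1$.
\end{itemize}
This proves the claim.

A part that is a single edge carries at most one item, so it is handled by the initialization. By induction, if the splitting of a part $E'$ has height at most $h$, then $D(\xi(E'))\leq\cost(E'\cap H)$ after $h$ rounds. The splitting of the whole edge set has height at most $|E|+K$. Therefore $D(Z,0)\leq\cost(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put the instance in the form of Lemma~\ref{lem:normal}. By Lemma~\ref{lem:dp}, we can compute a cheapest upper solution $F_1$. Applying the same lemma to the reflected drawing gives a cheapest lower solution $F_2$. By Lemma~\ref{lem:merge}, each of them costs at most $\opt$, and $F_1\cup F_2$ is feasible.
\end{proof}

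\section{The integrality gap}

The instances in this section do not have their terminals on one face. They place nested pairs along a single dipath.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $N\geq2$ and let $M=N^N$. Start with the dipath $u_1,v_1,u_2,v_2,\ldots,u_M,v_M$. The arcs $(u_i,v_i)$ cost $1$, and all other arcs in the construction cost $0$.

Split $[M]$ into $N$ equal intervals, called its \emph{children}, and continue recursively down to singletons. An interval of size $N^h$ has \emph{height} $h$. For each interval $I$ of positive height, add a pair $(s_I,t_I)$ of new vertices. For each child $J$ of $I$, add the arcs $(s_I,u_{\min J})$ and $(v_{\max J},t_I)$.

The graph is acyclic. To see that it is planar, draw the dipath on a line, with the sources above it and the sinks below it. The intervals form a laminar family, so the stars on each side can be nested without crossings.

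Set $x_e=1/N$ on the arcs of cost $1$ and $x_e=1$ on all others. Each pair $(s_I,t_I)$ can send $1/N$ units of flow through each child of $I$. So $x$ is feasible for \eqref{eq:lp}, and it costs $N^{N-1}$.

Now let $F$ be a feasible solution. An $s_I$--$t_I$ dipath joins the line at the start of a child of $I$, and leaves it at the end of that child or a later one. So $F$ contains all arcs $(u_i,v_i)$ with $i\in J$ for some child $J$ of $I$.

We claim that every interval of height $h$ contains at least $N^h-(N-1)^h$ indices $i$ with $(u_i,v_i)\in F$. This is trivial for $h=0$. For $h\geq1$, one child is bought entirely, and induction applies to the other $N-1$ children. The count is therefore at least
\[
N^{h-1}+(N-1)\big(N^{h-1}-(N-1)^{h-1}\big)=N^h-(N-1)^h.
\]
Taking $h=N$, the gap is at least $N\big(1-(1-1/N)^N\big)\geq(1-1/e)N$. There are $k\leq N^N$ pairs, so $N=\Omega(\log k/\log\log k)$.
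\end{proof}

\section{Concluding Remarks}

The main remaining question is whether planar DSF has a constant-factor approximation for arbitrary terminal positions. By Theorem~\ref{thm:hard}, the constant cannot be below $2$ unless $\mathrm{P}=\mathrm{NP}$. By Theorem~\ref{thm:gap}, it cannot be proved by comparison with the cut relaxation. Our reduction cannot give more than $2$, because its instances have all terminals on one face. It also says nothing about DST, since it needs many different sources.

A natural next case has the sources on one face and the sinks on another. There a dipath can wind around a face, so the positions of its endpoints no longer determine which other dipaths it must meet. We do not know what should replace Definition~\ref{def:upper} in that setting.

\appendix
\section{Proof of Lemma \ref{lem:normal}}\label{app:normal}

\begin{proof}
Discard loops and pairs with $s_i=t_i$. For each remaining pair, add new vertices $s_i'$ and $t_i'$ and arcs $(s_i',s_i)$ and $(t_i,t_i')$ of cost $0$. Replace the pair by $(s_i',t_i')$.

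All original terminals lie on one face. So the graph stays planar if we add an auxiliary vertex adjacent to all new terminals. Compute an embedding of this graph on the sphere. Remove an open disk that contains the auxiliary vertex and its edges and whose boundary meets the drawing exactly in the new terminals. What remains is a drawing in a closed disk that satisfies (a) and (b).

Finally, replace each vertex of degree $d\geq4$ by a directed cycle of $d$ arcs of cost $0$. Attach the incident arcs to distinct vertices of the cycle, in their order around the old vertex. This preserves planarity and gives (c).

A solution of the original instance extends to the new one by adding all the new arcs. A solution of the new instance gives one for the original by contracting the cycles and deleting the pendant arcs. Neither operation changes the cost.
\end{proof}

\end{document}
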